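\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\upshape(\roman*),leftmargin=*}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\init}{\square}
\newcommand{\uE}{\overline{E}}
\newcommand{\uP}{\overline{P}}
\newcommand{\uT}{\overline{\mathrm{T}}}
\newcommand{\uEs}{\overline{E}_{*}}
\newcommand{\uPs}{\overline{P}_{*}}
\newcommand{\uEav}{\overline{E}_{\mathrm{av}}}
\newcommand{\lEav}{\underline{E}_{\mathrm{av}}}
\newcommand{\uEst}{\overline{E}_{\mathrm{st}}}
\newcommand{\lEst}{\underline{E}_{\mathrm{st}}}
\newcommand{\up}{\overline{p}}
\newcommand{\lp}{\underline{p}}
\newcommand{\uq}{\overline{q}}
\newcommand{\lowq}{\underline{q}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
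\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\varnorm}[1]{\lVert#1\rVert_{\mathrm{v}}}
\newcommand{\pflike}{Perron--Frobenius-like}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title[Ergodic theorems for gambles on entire trajectories]{Point-wise ergodic theorems for imprecise Markov chains:\\gambles that depend on the entire trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the point-wise ergodic theorem for finite-state imprecise Markov chains extends to gambles that depend on the entire trajectory, a question left open by De Cooman, De Bock and Lopatatzidis.
We first prove such a theorem, with the best possible constants and without any assumption on the chain, for continuous gambles and for all gambles that can be approximated in upper mean by functions of the first $n$ states with errors $\varepsilon_n$ such that $\sum_n\varepsilon_n/n<\infty$.
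We then show that this rate is sharp, and in particular that the theorem is false for general gambles: an open event of arbitrarily small upper probability can be visited with upper frequency one.
Among the weakly ergodic chains, which include the {\pflike} ones, this happens for every chain except those whose local models on the top class are all precise or all vacuous.
For these exceptional chains, the theorem holds for every gamble.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
In Ref.~\cite{CHQ}, De Cooman, Hermans and Quaeghebeur studied finite-state Markov chains whose transition probabilities are specified only up to closed convex sets.
They found that the lower and upper expectations of functions of the state $X_n$ often converge to limits that do not depend on the initial model; see also Ref.~\cite{HC}.
Chains that behave in this way are called \emph{\pflike}.
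Working in Shafer and Vovk's game-theoretic framework~\cite{SV}, De Cooman, De Bock and Lopatatzidis~\cite[Theorem~32 and Corollary~33]{CBL} then proved a point-wise ergodic theorem for them: if $f$ depends on \emph{finitely many} states, then strictly almost surely
\begin{equation}\label{eq:old}
\lEst(f)\leq\liminf_{n\to\infty}A_nf\leq\limsup_{n\to\infty}A_nf\leq\uEst(f),
\quad\text{where }
A_nf\coloneqq\frac1n\sum_{k=1}^{n}f(X_kX_{k+1}\dots),
\end{equation}
and where $\lEst$ and $\uEst$ are the lower and upper expectations of the stationary chain.
In their concluding section, they raise the question whether this remains true for gambles (bounded functions) of the whole trajectory, as it does for precise chains by Birkhoff's theorem.

Later work has improved the hypothesis and the constants in~\eqref{eq:old}.
T'Joens and De Bock~\cite{TB} characterised the \emph{weakly ergodic} chains, for which lower and upper expected time averages converge to limits that do not depend on the initial state, and showed that these limits can be much tighter than the bounds in~\eqref{eq:old}.
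De Bock and T'Joens~\cite{BT} proved a corresponding point-wise theorem for functions of a single state; this is the closest predecessor of our positive result.
Sangalli, Quaeghebeur and Krak~\cite{SQK} recently identified the same limits, for irreducible chains, with extremal stationary expectations.
In the theory of sublinear expectations, strong laws with constants of this type are known for $m$-dependent sequences~\cite{GZ} and under an exponential mixing condition~\cite{HLPQ}.
There are also Birkhoff theorems for all bounded measurable functions~\cite{CMM,FWZ}, but they require the upper probability to be continuous along decreasing sequences of events, a property that imprecise Markov chains generally lack.
As far as we know, the question in Ref.~\cite{CBL} has remained open.

Our answer to it has three parts.
Write $\varepsilon_n(f)$ for the distance, in upper mean, from $f$ to the functions of the first $n$ states.
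First, the ergodic theorem holds in \emph{every} imprecise Markov chain, with the best possible constants, if $f$ is continuous or if
\begin{equation}\label{eq:dini}
\sum_{n=1}^{\infty}\frac{\varepsilon_n(f)}{n}<\infty;
\end{equation}
see Theorem~\ref{thm:main} further on.
Secondly, Condition~\eqref{eq:dini} cannot be replaced by any slower rate: Theorem~\ref{thm:failure} produces, for any such rate, an open event of arbitrarily small upper probability that is nevertheless visited with upper frequency one.
So~\eqref{eq:old} is false for general gambles, already for a coin whose bias is known up to an arbitrarily small error.
Thirdly, Theorem~\ref{thm:classification} lists the weakly ergodic chains that escape this phenomenon.
They are the ones whose local models on the top class are either all precise or all vacuous, and for them the ergodic theorem holds for all gambles.

Section~\ref{sec:basic} fixes the notation and lists the results from Ref.~\cite{CBL} that we use.
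In Section~\ref{sec:global}, we characterise strictly null events, deduce that a weakened form of~\eqref{eq:old} is true for all gambles, and relate the global models to probability measures.

Section~\ref{sec:positive} contains the ergodic theorem.
Its proof approximates $f$ by functions of a growing number of states, a device that is familiar from strong laws for near-epoch dependent sequences~\cite{McL,Han}; a series condition of the same form as~\eqref{eq:dini} appears in Lyons's strong law for weakly correlated variables~\cite{Lyo}.
The counterexamples are constructed in Section~\ref{sec:negative}.
Their behaviour resembles the strong sweeping out property of subsequence averages in classical ergodic theory~\cite{ABJ}, although here it is the ordinary averages that misbehave.
We derive the classification in Section~\ref{sec:classification}, and mention what it leaves open in Section~\ref{sec:conclusion}.

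\section{Basic notions for imprecise Markov chains}\label{sec:basic}
We adopt the framework of Ref.~\cite{CBL}, but work mainly with upper expectations.
Lower expectations are obtained by conjugacy, as in $\underline{E}(f)=-\uE(-f)$.

\subsection{Local models and accessibility}
Let $\X$ be a non-empty finite state space.
An \emph{imprecise Markov chain} is given by non-empty closed convex sets $\K_\init$ and $\K_x$, $x\in\X$, of probability mass functions on $\X$.
They determine the initial model $\uE_1$ and the upper transition operator $\uT$: for any real function $h$ on $\X$,
\begin{equation*}
\uE_1(h)\coloneqq\max_{p\in\K_\init}\sum_{y\in\X}p(y)h(y)
\quad\text{and}\quad
\uT h(x)\coloneqq\max_{p\in\K_x}\sum_{y\in\X}p(y)h(y).
\end{equation*}
We write $\lp(x,y)$ and $\up(x,y)$ for the minimum and the maximum of $p(y)$ over $p\in\K_x$.

If $\up(x,y)>0$, then $(x,y)$ is an \emph{edge} and $y$ is a \emph{successor} of $x$.
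A state is \emph{accessible} from $x$ if it can be reached from $x$ along a route of zero or more edges.
A set of states is \emph{closed} if no edge leaves it, and a \emph{closed class} is a non-empty closed set whose states are all accessible from each other.
Since $\X$ is finite, there is at least one closed class.

The chain is \emph{top class absorbing} if it has a closed class $R$, its \emph{top class}, such that $\uT{}^n\ind{\X\setminus R}\to0$, where $\ind{}$ denotes an indicator.
This is a reformulation of the condition that characterises weak ergodicity in Ref.~\cite{TB}.
It implies that $R$ is accessible from every state, because the states from which it is not form a closed set on which $\uT{}^n\ind{\X\setminus R}=1$.

The chain is \emph{\pflike} if $\uT{}^nh$ converges to a constant $\uE_\infty(h)$ for every $h$.
It is then top class absorbing: for any closed class $R$, the function $\uT{}^n\ind{\X\setminus R}$ vanishes on $R$, so its constant limit is zero.

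\subsection{Supermartingales and global models}
The set of \emph{paths} $\Omega\coloneqq\X^\nats$ carries the product topology, and $X_n$ is the $n$-th coordinate.
A \emph{situation} $s$ is a finite string of states, $\abs{s}$ is its length, and $\init$ is the empty string.
We let $\Gamma(s)$ be the set of paths that begin with $s$, and say that $t$ \emph{follows} $s$ if $s$ is an initial segment of $t$, possibly $t$ itself.
A \emph{cut} is a set $V$ of situations none of which follows another, and $\Gamma(V)\coloneqq\bigcup_{v\in V}\Gamma(v)$.

An \emph{event} is any subset of $\Omega$, and a \emph{gamble} is any bounded real function $f$ on $\Omega$; no measurability is assumed.
We put $\varnorm{f}\coloneqq\sup f-\inf f$ and $f^+\coloneqq\max\{f,0\}$.
A gamble or event is \emph{$n$-measurable} if it depends only on $X_1,\dots,X_n$, and \emph{finitary} if this is so for some $n$.
The \emph{shift} $\theta$ deletes the first state of a path, and $\theta f\coloneqq f\circ\theta$.
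Thus $A_nf=\frac1n\sum_{k=0}^{n-1}\theta^kf$.

A \emph{supermartingale} is a real function $\M$ on the situations such that $\uE_1(\M(\cdot))\leq\M(\init)$ and $\uT[\M(sx\,\cdot)](x)\leq\M(sx)$ for all situations $s$ and states $x$.
Sums, non-negative multiples, minima and real point-wise limits of supermartingales are supermartingales.
With limits of $\M$ taken along paths, the global upper expectation of a gamble $f$ is
\begin{equation}\label{eq:global}
\uE(f\vert s)\coloneqq\inf\{\M(s)\colon\M\text{ a supermartingale and }\liminf\M\geq f\text{ on }\Gamma(s)\}.
\end{equation}
We write $\uP(A\vert s)\coloneqq\uE(\ind{A}\vert s)$, and omit $s$ when it is $\init$.
The following facts are Lemma~1, Propositions~14, 19 and~25, and Corollaries~20 and~21 of Ref.~\cite{CBL}, in the form that we need.
\begin{enumerate}[label=\upshape G\arabic*.,ref=\upshape G\arabic*]
\item\label{G:bound} Every supermartingale satisfies $\M(s)\geq\inf_{\Gamma(s)}\liminf\M$.
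\item\label{G:coherent} $\uE(\cdot\vert s)$ is monotone, subadditive and non-negatively homogeneous, and $\uE(f+c\vert s)=\uE(f\vert s)+c$ for all real $c$.
\item\label{G:markov} $\uE(f\vert sx)=\uE(g\vert x)$, where $g(\omega)\coloneqq f(s\omega)$.
\item\label{G:shift} If $h(x)\coloneqq\uE(f\vert x)$, then $\uE(f)=\uE_1(h)$ and $\uE(\theta^kf\vert x)=\uT{}^kh(x)$ for all $k\geq0$.
\end{enumerate}
In~\eqref{eq:global}, we may replace $\M$ by $\min\{\M,\sup f\}$ and then give it its value at $s$ in all situations that do not follow $s$.
By~\ref{G:bound}, it is therefore enough to use supermartingales with values in $[\inf f,\sup f]$.

An event $A$ is \emph{null} if $\uP(A)=0$.
It is \emph{strictly null} if some non-negative supermartingale with initial value $1$ converges to $+\infty$ on $A$.
A property holds \emph{(strictly) almost surely} if it fails only on a (strictly) null event.

\subsection{Upper expected time averages}
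It is convenient to forget about the initial model by letting
\begin{equation*}
\uEs(f)\coloneqq\max_{x\in\X}\uE(f\vert x)
\quad\text{and}\quad
\uPs(A)\coloneqq\uEs(\ind{A}).
\end{equation*}
The functional $\uEs$ has the properties in~\ref{G:coherent}, and by~\ref{G:shift}, it satisfies $\uE(f)\leq\uEs(f)$ and $\uEs(\theta f)\leq\uEs(f)$.
The sequence $n\uEs(A_nf)$ is therefore subadditive, and for every gamble $f$ we can define
\begin{equation}\label{eq:av}
\uEav(f)\coloneqq\lim_{n\to\infty}\uEs(A_nf)=\inf_{n\in\nats}\uEs(A_nf)\leq\uEs(f).
\end{equation}
For a function of a single state in a weakly ergodic chain, this is the limit upper expected time average of Ref.~\cite{TB}.

In a {\pflike} chain, the stationary model is the one with initial model $\uE_\infty$, so $\uEst(f)=\uE_\infty(h)$ with $h$ as in~\ref{G:shift}.
Since $\uEs(\theta^kf)=\max\uT{}^kh\to\uEst(f)$, subadditivity gives
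\begin{equation}\label{eq:compare}
\uEav(f)\leq\uEst(f)\leq\uEs(f)
\quad\text{for all gambles $f$}.
\end{equation}

\section{Properties of the global models}\label{sec:global}

\subsection{Strictly null events}
We start with two ways of combining supermartingales.

\begin{lemma}\label{lem:combine}
Consider any situation $s$.
\begin{enumerate}
\item $\uP(\bigcup_iA_i\vert s)\leq\sum_i\uP(A_i\vert s)$ for every sequence of events $A_i$.
\item Let $V$ be a cut whose elements follow $s$. If $A\cap\Gamma(s)\subseteq\Gamma(V)$ and $\uP(A\vert v)\leq\alpha$ for all $v\in V$, where $\alpha\geq0$, then $\uP(A\vert s)\leq\alpha\uP(\Gamma(V)\vert s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$.
For~(i), take $[0,1]$-valued supermartingales $\M_i$ with $\liminf\M_i\geq1$ on $A_i\cap\Gamma(s)$ and $\M_i(s)\leq\uP(A_i\vert s)+2^{-i}\delta$.
Then $\min\{1,\sum_i\M_i\}$ is a point-wise limit of supermartingales and dominates every $\M_i$.
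Use it in~\eqref{eq:global} and let $\delta\to0$.

For~(ii), take any $[0,1]$-valued supermartingale $\M$ with $\liminf\M\geq1$ on $\Gamma(V)$.
By~\ref{G:bound}, $\M=1$ on $V$.
For each $v\in V$, take a non-negative supermartingale $\M_v$ with $\M_v(v)\leq\alpha+\delta$ and $\liminf\M_v\geq1$ on $A\cap\Gamma(v)$.
Let $\M'$ be equal to $\M_v$ in the situations that follow $v\in V$, and to $(\alpha+\delta)\M$ in all others.
Since $\M'\leq(\alpha+\delta)\M$ on $V$, this is a supermartingale, and $\liminf\M'\geq1$ on $A\cap\Gamma(s)$.
Hence $\uP(A\vert s)\leq(\alpha+\delta)\M(s)$.
Take the infimum over $\M$ and $\delta$.
\end{proof}

The implication from~(iii) to~(ii) in the next result is a form of the game-theoretic zero-one law of Shafer, Vovk and Takemura~\cite{SVT}.
We include a proof because our supermartingales have to be real-valued.

\begin{proposition}\label{prop:null}
For any event $A$, the following statements are equivalent:
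\begin{enumerate}
\item $A$ is strictly null;
\item $\uP(A\vert s)=0$ for all situations $s$;
\item $\sup_s\uP(A\vert s)<1$.
\end{enumerate}
Consequently, countable unions of strictly null events are strictly null.
\end{proposition}

\begin{proof}
To see that~(i) implies~(ii), use small positive multiples of the supermartingale from~(i) in~\eqref{eq:global}.
That~(ii) implies~(iii) is trivial.

Assume~(iii), and call the supremum $\alpha$.
Fix $s$ and $\delta\in(0,1)$, and take a non-negative supermartingale $\M$ with $\M(s)\leq\alpha+\delta$ and $\liminf\M\geq1$ on $A\cap\Gamma(s)$.
Let $V$ be the cut of the first situations following $s$ in which $\M>1-\delta$.
Then $A\cap\Gamma(s)\subseteq\Gamma(V)$, and stopping $\M$ at $V$ shows that $\uP(\Gamma(V)\vert s)\leq(\alpha+\delta)/(1-\delta)$.
Lemma~\ref{lem:combine}(ii) now yields $\alpha\leq\alpha^2$, so $\alpha=0$ and~(ii) holds.

Assume~(ii).
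For each $s\neq\init$, take a non-negative supermartingale $\M_s$ with $\M_s(s)\leq2^{-\abs{s}}$ and $\liminf\M_s\geq1$ on $A\cap\Gamma(s)$.
For $n\in\nats$, define the supermartingale $\M^{(n)}$ by $\M^{(n)}(t)\coloneqq2^{-n}$ if $\abs{t}<n$, and $\M^{(n)}(t)\coloneqq\M_s(t)$ if $t$ follows the situation $s$ of length $n$.
The sum $\sum_n\M^{(n)}$ is finite in every situation, has initial value $1$, and converges to $+\infty$ on $A$.
This proves~(i).

The last statement follows from~(ii) and Lemma~\ref{lem:combine}(i).
\end{proof}

An event $A$ is \emph{shift invariant} if $\theta\ind{A}=\ind{A}$.
All events defined in terms of $\liminf A_nf$ and $\limsup A_nf$ are of this type.

\begin{corollary}\label{cor:invariant}
A shift invariant event $A$ is strictly null if and only if $\uPs(A)=0$.
If the chain is top class absorbing, then $\uP(A\vert s)$ does not depend on $s$.
\end{corollary}

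\begin{proof}
Let $h(x)\coloneqq\uP(A\vert x)$.
By~\ref{G:markov} and~\ref{G:shift}, $\uP(A\vert sx)=h(x)$, $\uP(A)=\uE_1(h)$ and $h=\uT h$.
The first statement now follows from Proposition~\ref{prop:null}.
Since $h=\uT h$, the set where $h$ attains its minimum is closed, so it includes the top class $R$ of a top class absorbing chain.
Hence $h=\uT{}^nh\leq\min h+\uT{}^n\ind{\X\setminus R}\to\min h$, and $h$ is constant.
\end{proof}

We can already show that a part of the ergodic theorem needs no assumptions at all.

\begin{theorem}\label{thm:half}
In any imprecise Markov chain and for any gamble $f$, strictly almost surely
\begin{equation*}
\liminf_{n\to\infty}A_nf\leq\uEav(f)
\quad\text{and}\quad
\limsup_{n\to\infty}A_nf\geq\lEav(f).
\end{equation*}
\end{theorem}

\begin{proof}
By conjugacy, we need only prove the first inequality, and we may assume that $0\leq f\leq1$.
Let $c\coloneqq\uEav(f)$, and for rational $\delta>0$ and $N\in\nats$, let $B\coloneqq\bigcap_{n\geq N}\{A_nf\geq c+\delta\}$.
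Consider any situation $sx$ and let $k\coloneqq\abs{s}$.
Since $A_nf\leq\theta^kA_nf+k/n$, it follows from~\ref{G:markov} that for all $n\geq N$
\begin{equation*}
(c+\delta)\uP(B\vert sx)\leq\uE(A_nf\vert sx)\leq\uEs(A_nf)+k/n.
\end{equation*}
Letting $n\to\infty$ gives $\uP(B\vert sx)\leq c/(c+\delta)<1$, and by~\ref{G:shift} the same bound holds for $\uP(B)$.
So $B$ is strictly null by Proposition~\ref{prop:null}, and so is the union of these events over $\delta$ and $N$.
\end{proof}

\subsection{Compatible probability measures}
We call a Borel probability measure $P$ on $\Omega$ \emph{compatible} if
\begin{equation}\label{eq:compatible}
\sum_{y\in\X}h(y)P(\Gamma(sxy))\leq\uT h(x)P(\Gamma(sx))
\quad\text{for all $s$, $x$ and $h$}.
\end{equation}
This says that the conditional distribution of the next state always lies in the set $\K_x$ of the current state $x$.
The distribution of $X_1$ is unrestricted.
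We denote the set of compatible measures by $\PP$, the subset of those with $P(X_1=x)=1$ by $\PP_x$, and the subset of the shift invariant ones by $\St$.
A function is \emph{$P$-measurable} if it is measurable for the completion of $P$.

It is immediate from~\eqref{eq:compatible} that $\PP$ is convex and weakly compact, and that each of its elements is a mixture of elements of the sets $\PP_x$.
Moreover, if $P\in\PP$ and $P(\Gamma(s))>0$, then the law of $\theta^{\abs{s}}$ under $P(\cdot\vert\Gamma(s))$ is compatible.
By convexity, so is $P\circ\theta^{-k}$ for every $k$.
The following lemma is well known.

\begin{lemma}\label{lem:measures}
Consider any gamble $f$.
\begin{enumerate}
\item For every $\delta>0$, there is a Borel gamble $b\geq f$ such that $E_P(b)\leq\uE(f\vert x)+\delta$ for all $x\in\X$ and $P\in\PP_x$. In particular, $E_P(f)\leq\uEs(f)$ if $P\in\PP$ and $f$ is $P$-measurable.
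\item If $f$ is finitary, then $\uE(f\vert x)=\max_{P\in\PP_x}E_P(f)$. In particular, $\uP(\Gamma(x_1\dots x_n)\vert x_1)=\prod_{i<n}\up(x_i,x_{i+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), take bounded supermartingales $\M_x$ with $\M_x(x)\leq\uE(f\vert x)+\delta$ and $\liminf\M_x\geq f$ on $\Gamma(x)$, and let $b\coloneqq\liminf\M_x$ on $\Gamma(x)$.
Under $P\in\PP_x$, the sequence $\M_x(X_1\dots X_n)$ is a supermartingale in the measure-theoretic sense, so Fatou's lemma applies.

For~(ii), let $f$ be $n$-measurable.
In situations of length at least $n$, let $\M$ be equal to the value of $f$.
Complete $\M$ by backward recursion, so that the supermartingale inequalities hold with equality.
Then $\uE(f\vert x)\leq\M(x)$.
Choosing a maximising mass function in each situation gives a measure $P\in\PP_x$ with $E_P(f)=\M(x)$, and~(i) gives the converse inequality.
\end{proof}

\section{A point-wise ergodic theorem for regular gambles}\label{sec:positive}
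For any gamble $f$ and $n\in\nats$, let
\begin{equation*}
\varepsilon_n(f)\coloneqq\inf\{\uEs(\abs{f-g})\colon g\text{ an $n$-measurable gamble}\}.
\end{equation*}
We call $f$ a \emph{Dini gamble} if it satisfies Condition~\eqref{eq:dini}.
As $\varepsilon_n(f)$ is non-increasing in $n$, this is equivalent to $\sum_j\varepsilon_{2^j}(f)<\infty$.
We call $f$ \emph{upper regular} if it is the sum of an upper semi-continuous gamble and a Dini gamble, and \emph{regular} if both $f$ and $-f$ are upper regular.
Continuous gambles, Dini gambles and their sums are therefore regular.
Each $\varepsilon_n$ is a seminorm, and $\varepsilon_{n+1}(\theta f)\leq\varepsilon_n(f)$, so $A_mf$ is upper regular whenever $f$ is.

\begin{example}
Suppose that the value of $f$ is known at a stopping time $\tau$, in the sense that $f\ind{\{\tau\leq n\}}$ is $n$-measurable for every $n$.
The indicator of the event that one set of states is reached before another is of this kind.
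Then $\varepsilon_n(f)\leq\sup\abs{f}\,\uPs(\tau>n)$, so $f$ is a Dini gamble as soon as $\uPs(\tau>n)=O((\log n)^{-\gamma})$ for some $\gamma>1$.\qed
\end{example}

We need an approximation lemma and a maximal inequality.

\begin{lemma}\label{lem:approximation}
Let $f$ be an upper regular gamble.
\begin{enumerate}
\item There are uniformly bounded $2^j$-measurable gambles $g_j$, $j\in\nats$, such that $\sum_j\uEs((f-g_j)^+)<\infty$ and $\uEs(g_j)\to\uEs(f)$.
\item $f$ is $P$-measurable for all $P\in\PP$, the map $P\mapsto E_P(f)$ is upper semi-continuous on $\PP$, and its maximum is $\uEs(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=u+d$, with $u$ upper semi-continuous and $d$ a Dini gamble.
Let $u_j(\omega)$ be the supremum of $u$ over the paths that share their first $2^j$ states with $\omega$, so $u_j\downarrow u$.
Choose $2^j$-measurable gambles $d_j$ for which the errors $e_j\coloneqq\uEs(\abs{d-d_j})$ are summable.
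After truncation, we may assume that $\inf d\leq d_j\leq\sup d$.
The gambles $g_j\coloneqq u_j+d_j$ are uniformly bounded, and $\uEs((f-g_j)^+)\leq e_j$.

By Lemma~\ref{lem:measures}(i), there are Borel gambles $b_j$ with $d_j-b_j\leq d\leq d_j+b_j$ and $\sup_{P\in\PP}E_P(b_j)\to0$.
Hence $d$ is $P$-measurable for all $P\in\PP$, and $\abs{E_P(d)-E_P(d_j)}\leq e_j$.
It follows that the maps $\phi_j(P)\coloneqq E_P(u_j+d)$ are continuous on $\PP$.
They decrease to $P\mapsto E_P(f)$, which is therefore upper semi-continuous, and since $\PP$ is compact, $\max\phi_j$ decreases to $m\coloneqq\max_{P\in\PP}E_P(f)$.
By Lemma~\ref{lem:measures}(ii), $\abs{\uEs(g_j)-\max\phi_j}\leq e_j$, so $\uEs(g_j)\to m$.
Finally, $m\leq\uEs(f)\leq\uEs(g_j)+e_j\to m$.
\end{proof}

\begin{lemma}\label{lem:maximal}
For any $j\in\nats$, any gamble $f$ and any $2^j$-measurable gamble $g$:
\begin{equation*}
\uEs\Big(\max_{4^{j-1}<n\leq4^j}\big(A_nf-\uEs(g)\big)^+\Big)
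\leq4\uEs\big((f-g)^+\big)+8\cdot2^{-j/2}\varnorm{g}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $m\coloneqq2^j$.
For $m^2/4<n\leq m^2$, we have $A_nf\leq A_ng+4A_{m^2}((f-g)^+)$, and the last term has upper expectation at most $4\uEs((f-g)^+)$.
It remains to bound the upper expectation of the finitary gamble
\begin{equation*}
D\coloneqq\max_{m^2/4<n\leq m^2}\big(A_ng-\uEs(g)\big)^+.
\end{equation*}
By Lemma~\ref{lem:measures}(ii), we may do so under a fixed $P\in\PP$.

Let $\F_k$ be the $\sigma$-algebra generated by the first $k$ states, and let $\xi_k\coloneqq\theta^kg-E_P(\theta^kg\vert\F_k)$.
The conditional law of $\theta^k$ given $\F_k$ is compatible, so $\theta^kg-\uEs(g)\leq\xi_k$ with $P$-probability one.
Also, $\xi_k$ is $\F_{k+m}$-measurable, $E_P(\xi_k\vert\F_k)=0$ and $\abs{\xi_k}\leq\varnorm{g}$.
For each $0\leq r<m$, the $m$ variables $\xi_r,\xi_{r+m},\dots,\xi_{r+(m-1)m}$ are therefore martingale differences.
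By Doob's $L^2$ inequality, the largest absolute value of their partial sums has expectation at most $2\sqrt{m}\varnorm{g}$.
For $n\leq m^2$, the sum $\sum_{k<n}\xi_k$ consists of one such partial sum for each $r$.
Hence $E_P(D)\leq4m^{-2}\cdot m\cdot2\sqrt{m}\varnorm{g}=8m^{-1/2}\varnorm{g}$.
\end{proof}

This brings us to the first of our main results.

\begin{theorem}[Point-wise ergodic theorem]\label{thm:main}
Consider any imprecise Markov chain and any upper regular gamble $f$.
\begin{enumerate}
\item $\limsup_{n\to\infty}A_nf\leq\uEav(f)$ strictly almost surely.
\item $\uEav(f)=\max_{\mu\in\St}E_\mu(f)$, and $A_nf\to\uEav(f)$ with $\mu$-probability one for every maximising $\mu$. Statement~\textup{(i)} is false for any smaller constant.
\item If the chain is top class absorbing, then $\uP(A_nf\to\uEav(f))=1$ for every initial model.
\end{enumerate}
In particular, if $f$ is regular, then strictly almost surely
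\begin{equation*}
\lEav(f)\leq\liminf_{n\to\infty}A_nf\leq\limsup_{n\to\infty}A_nf\leq\uEav(f),
\end{equation*}
and both bounds are optimal.
\end{theorem}

\noindent
By~\eqref{eq:compare}, this implies~\eqref{eq:old} for all regular gambles in a {\pflike} chain.

\begin{proof}
(i). Take the gambles $g_j$ from Lemma~\ref{lem:approximation}, fix $\delta>0$, and let $B_j$ be the event that $A_nf>\uEs(g_j)+\delta$ for some $4^{j-1}<n\leq4^j$.
By Lemma~\ref{lem:maximal}, $\sum_j\uPs(B_j)<\infty$.
Since $\uEs(g_j)\to\uEs(f)$, the shift invariant event $\{\limsup A_nf>\uEs(f)+\delta\}$ is included in $\bigcup_{j\geq i}B_j$ for every $i$.
It is therefore strictly null, by Lemma~\ref{lem:combine}(i) and Corollary~\ref{cor:invariant}.
Letting $\delta\to0$ along a sequence, we obtain
\begin{equation}\label{eq:crude}
\limsup_{n\to\infty}A_nf\leq\uEs(f)
\quad\text{strictly almost surely}.
\end{equation}
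Now apply~\eqref{eq:crude} to each of the upper regular gambles $A_mf$, $m\in\nats$.
Since $\abs{A_nA_mf-A_nf}\leq m\varnorm{f}/n$, we find that strictly almost surely, $\limsup A_nf\leq\inf_m\uEs(A_mf)=\uEav(f)$.

(ii). For $\mu\in\St$, we have $E_\mu(f)=E_\mu(A_nf)\leq\uEs(A_nf)$ for all $n$, so $E_\mu(f)\leq\uEav(f)$.
For the converse, we use the Krylov--Bogolyubov argument.
By Lemma~\ref{lem:approximation}(ii), there are $P_n\in\PP$ with $E_{P_n}(A_nf)=\uEs(A_nf)$.
The measures $\mu_n\coloneqq\frac1n\sum_{k<n}P_n\circ\theta^{-k}$ are compatible, and $E_{\mu_n}(f)=\uEs(A_nf)\to\uEav(f)$.
Any weak limit point $\mu$ of this sequence lies in $\St$, and $E_\mu(f)\geq\uEav(f)$ by upper semi-continuity.

Let $\mu$ be any maximiser.
By Birkhoff's theorem~\cite[Theorem~1.14]{Wal}, $A_nf$ converges with $\mu$-probability one to a limit whose expectation is $\uEav(f)$.
By~(i) and Lemma~\ref{lem:measures}(i), this limit is at most $\uEav(f)$ with $\mu$-probability one, so it is equal to $\uEav(f)$ with $\mu$-probability one.
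Hence $\uPs(A_nf\to\uEav(f))=1$, and this event is not strictly null.

(iii). This now follows from Corollary~\ref{cor:invariant}.
\end{proof}

For Dini gambles, we can also say which limit points occur on a given path.
Let $\delta_\omega$ denote the point mass at $\omega$.

\begin{corollary}\label{cor:empirical}
Consider any imprecise Markov chain and any Dini gamble $d$.
Then strictly almost every path $\omega$ has the following property: if the measures $\frac1n\sum_{k<n}\delta_{\theta^k\omega}$ converge weakly to $\mu$ along a subsequence, then $\mu\in\St$, and $A_nd(\omega)\to E_\mu(d)$ along that subsequence.
\end{corollary}

\begin{proof}
For any situation $sx$ and rational-valued $h$, the finitary gamble $g\coloneqq\ind{\Gamma(sx)}[h(X_{\abs{s}+2})-\uT h(x)]$ satisfies $\uEs(g)\leq0$, by Lemma~\ref{lem:measures}(ii).
With $d_j$ and $e_j$ as in the proof of Lemma~\ref{lem:approximation}, each $\abs{d-d_j}$ is a Dini gamble.
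Strictly almost every path satisfies~\eqref{eq:crude} for all these countably many gambles.
On such a path, any weak limit point $\mu$ is shift invariant and has $E_\mu(g)\leq0$ for all the gambles $g$.
It therefore satisfies~\eqref{eq:compatible}, so $\mu\in\St$.
Along the subsequence, every limit point of $A_nd(\omega)$ lies within $e_j$ of $E_\mu(d_j)$, and hence within $2e_j$ of $E_\mu(d)$, for all $j$.
\end{proof}

\noindent
Any such $\mu$ is concentrated on the states that $\omega$ visits infinitely often.
In a chain with several closed classes, the corollary therefore gives bounds that adapt to the class in which the path ends up.

\section{Ambiguous cycles and the failure of the ergodic theorem}\label{sec:negative}
A \emph{cycle} is a sequence $c_0,\dots,c_{\ell-1}$ of $\ell\geq1$ distinct states such that every $(c_i,c_{i+1})$ is an edge, with indices taken modulo $\ell$.
The lower and upper probabilities of going round it once are
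\begin{equation*}
\lowq\coloneqq\prod_{i=0}^{\ell-1}\lp(c_i,c_{i+1})
\quad\text{and}\quad
\uq\coloneqq\prod_{i=0}^{\ell-1}\up(c_i,c_{i+1})>0.
\end{equation*}
We call the cycle \emph{ambiguous} if $\lowq<\uq<1$.
By a \emph{schedule} we mean a sequence of transition matrices $T_1,T_2,\dots$ with $T_t(x,\cdot)\in\K_x$ for all $t$ and $x$.
Together with a distribution for $X_1$, it defines a time-inhomogeneous Markov chain in $\PP$, in which $T_t$ governs the transition \emph{at time $t$}, from $X_t$ to $X_{t+1}$.

\begin{theorem}\label{thm:failure}
Consider an imprecise Markov chain with an ambiguous cycle that is accessible from every state.
Let $0<\eta<1$, and let $(a_n)$ be any positive non-increasing sequence with $\sum_na_n/n=\infty$.
Then there are an open event $U$ and a schedule that uses only two matrices, such that:
\begin{enumerate}
\item $\uPs(U)\leq\eta$, and $\varepsilon_n(\ind{U})\leq a_n$ for all $n\in\nats$;
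\item under this schedule and for any distribution of $X_1$, $\limsup_{n\to\infty}A_n\ind{U}=1$ with probability one.
\end{enumerate}
Consequently, $\uP(\limsup A_n\ind{U}=1)=1$ for every initial model.
\end{theorem}

Here is the idea.
The event $U$ says that the first unusually long run round the cycle goes on for a number of further turns.
Since $\uq<1$, these further turns cannot be forced, and $U$ has small upper probability.
But since $\lowq<\uq$, a schedule can control roughly \emph{when} long runs occur.
It can keep them away for a long time and then provoke one, which is then the first long run as seen from most earlier times.
A single piece of luck thus puts most of the earlier shifts of the path in $U$ at once.

We fix the cycle and define the two matrices $T^-$ and $T^+$.
In row $c_i$, they contain elements of $\K_{c_i}$ that respectively minimise and maximise the probability of $c_{i+1}$.
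In a row $x$ outside the cycle, both contain an element of $\K_x$ that is positive on all successors of $x$; there is one by convexity.
From any state, we can take a shortest route to the cycle and then follow the cycle to $c_0$.
Hence there is some $\kappa>0$ such that under $T^+$, and from any state, $c_0$ is reached in fewer than $\abs{\X}$ steps with probability at least $\kappa$.
Most of the work lies in the following slightly weaker statement.

\begin{lemma}\label{lem:construction}
Under the assumptions of Theorem~\ref{thm:failure}, there are an open event $U$, $n$-measurable events $W_n\subseteq U$, and a schedule that uses only $T^-$ and $T^+$, such that:
\begin{enumerate}
\item $\uPs(U)\leq\eta$, and $\uPs(U\setminus W_n)\leq a_n$ for all $n\in\nats$;
\item under this schedule and for any distribution of $X_1$, $\limsup_{n\to\infty}A_n\ind{U}\geq1-\eta$ with probability one.
\end{enumerate}
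\end{lemma}

\begin{proof}
For $t,m\in\nats$, let
\begin{equation*}
C(t,m)\coloneqq\{X_{t+i}=c_i\text{ for all }0\leq i\leq\ell m\}
\end{equation*}
be the event that the path makes $m$ turns round the cycle from time $t$ onwards.
It is $(t+\ell m)$-measurable, and $\theta^k\omega\in C(t,m)$ if and only if $\omega\in C(k+t,m)$.

\emph{Choice of the parameters.}
For $L\in\nats$, let $K$ be the smallest multiple of $4$ that exceeds $\uq^{-L}$.
As $L\to\infty$, we have $K\to\infty$ and $K\lowq^L\leq(\lowq/\uq)^L+4\lowq^L\to0$.
So we can fix $L$ such that
\begin{equation*}
K\lowq^L<1<K\uq^L
\quad\text{and}\quad
K\geq4+4/\eta.
\end{equation*}
Let $N_j\coloneqq K^j$ and $b_j\coloneqq\abs{\X}+\ell Lj$.
We can then fix $j_0\in\nats$ so large that, for all $j\geq j_0$,
\begin{gather}
\ell(L+1)j\leq N_{j-1},\label{eq:short}\\
\beta\coloneqq\sum_{i\geq j_0}N_i\lowq^{Li}\leq\frac{\eta}{12},\label{eq:rare}\\
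\big(1-\kappa\uq^{Lj}\big)^{\lfloor N_j/(4b_j)\rfloor}\leq\frac16.\label{eq:frequent}
\end{gather}
Let $r_j$ be the smallest natural number with $\uq^{r_j}\leq\min\{\eta,a_{N_{j+1}}\}$.
The sequence $r_j$ is non-decreasing, and $\uq^{r_j}\geq\uq\min\{\eta,a_{N_{j+1}}\}$.
Since $\sum_{N_j\leq n<N_{j+1}}a_n/n\leq Ka_{N_j}$, we have $\sum_ja_{N_j}=\infty$, and therefore $\sum_j\uq^{r_j}=\infty$.
The terms with $r_j>j$ have a finite sum, so
\begin{equation}\label{eq:diverge}
\sum_{j\in J}\uq^{r_j}=\infty,
\quad\text{where }J\coloneqq\{j\geq j_0\colon r_j\leq j\}.
\end{equation}

\emph{The event $U$.}
For $t>N_{j_0-1}$, let $j(t)$ be the index $j$ with $N_{j-1}<t\leq N_j$, and let
\begin{equation*}
\tau\coloneqq\inf\{t>N_{j_0-1}\colon C(t,Lj(t))\text{ occurs}\}.
\end{equation*}
Because $t+\ell Lj(t)$ increases with $t$, the event $\{\tau=t\}$ is $(t+\ell Lj(t))$-measurable.
For $j\in J$, define
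\begin{equation*}
U_j\coloneqq\bigcup_{N_{j-1}<t\leq N_j}\big(\{\tau=t\}\cap C(t,Lj+r_j)\big),
\quad\text{and let}\quad
U\coloneqq\bigcup_{j\in J}U_j.
\end{equation*}
By~\eqref{eq:short}, $U_j$ is $N_{j+1}$-measurable.
In particular, $U$ is open.

Fix $j\geq j_0$.
Consider the situations $v$ such that $\abs{v}=t+\ell Lj(t)$ and $\Gamma(v)\subseteq\{\tau=t\}$ for some $t$ with $j(t)\in J$ and $j(t)\geq j$.
They form a cut that covers the events $U_i$ with $i\geq j$.
Each such $v$ ends in $c_0$, and a path in $\Gamma(v)$ belongs to $U$ precisely when it makes $r_{j(t)}$ further turns.
By~\ref{G:markov} and Lemma~\ref{lem:measures}(ii), $\uP(U\vert v)=\uq^{r_{j(t)}}\leq\uq^{r_j}$.
Applying Lemma~\ref{lem:combine}(ii) for each initial state, we get
\begin{equation*}
\uPs\Big(\bigcup_{i\in J,\,i\geq j}U_i\Big)\leq\uq^{r_j}\leq\min\{\eta,a_{N_{j+1}}\}.
\end{equation*}
Statement~(i) follows if we let $W_n\coloneqq\emptyset$ for $n<N_{j_0}$, and $W_n\coloneqq\bigcup_{i\in J,\,i<j}U_i$ for $N_j\leq n<N_{j+1}$ and $j\geq j_0$.

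\emph{The schedule.}
We use $T^+$ at the times $t$ with $N_j/2<t\leq N_j$ for some $j\in\nats$, and $T^-$ at all other times.
Fix any distribution for $X_1$ and any $j\in J$.
Let $P'$ be the law of the resulting chain, conditional on any values of positive probability for the first $N_{j-1}$ states.
Put $n_j\coloneqq N_j/2-2N_{j-1}$, and note that $N_{j-1}/n_j=1/(K/2-2)\leq\eta/2$.

Call an integer $k$ with $N_{j-1}\leq k<n_j$ \emph{spoilt} if $\tau\circ\theta^k\leq N_{j-1}$, that is, if $C(k+t,Lj(t))$ occurs for some $N_{j_0-1}<t\leq N_{j-1}$.
By~\eqref{eq:short}, these events involve only times strictly between $N_{j-1}$ and $N_j/2$, when $T^-$ is in use.
Each $k$ is therefore spoilt with $P'$-probability at most $\beta$.
The number $Z$ of spoilt $k$ is $(N_j/2)$-measurable, and by Markov's inequality and~\eqref{eq:rare},
\begin{equation}\label{eq:one}
P'(Z>\eta n_j/2)\leq2\beta/\eta\leq1/6.
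\end{equation}

Next, let $\sigma\coloneqq\inf\{t>N_{j-1}\colon C(t,Lj)\text{ occurs}\}$.
For $N_{j-1}<t\leq N_j/2-\ell Lj$, all transitions in $C(t,Lj)$ are governed by $T^-$, so
\begin{equation}\label{eq:two}
P'(\sigma\leq N_j/2-\ell Lj)\leq N_j\lowq^{Lj}\leq\beta\leq1/6.
\end{equation}
The interval $(N_j/2,3N_j/4]$, where $T^+$ is in use, contains $\lfloor N_j/(4b_j)\rfloor$ disjoint blocks of $b_j$ consecutive times.
Given the states up to the first time in such a block, the chain reaches $c_0$ and then makes $Lj$ turns, all within the block, with probability at least $\kappa\uq^{Lj}$.
Hence, by~\eqref{eq:frequent},
\begin{equation}\label{eq:three}
P'(\sigma>3N_j/4)\leq1/6.
\end{equation}
It follows from~\eqref{eq:one}--\eqref{eq:three} that the event
\begin{equation*}
H\coloneqq\{Z\leq\eta n_j/2\}\cap\{N_j/2-\ell Lj<\sigma\leq3N_j/4\}
\end{equation*}
has $P'(H)\geq1/2$.
For every $t$ in this range for $\sigma$, we have $t+\ell Lj>N_j/2$, so $H\cap\{\sigma=t\}$ is $(t+\ell Lj)$-measurable.
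Moreover, $t+\ell(Lj+r_j)\leq N_j$ by~\eqref{eq:short}, so the next $\ell r_j$ transitions are all governed by $T^+$.
The event $G_j\coloneqq H\cap C(\sigma,Lj+r_j)$ is therefore $N_j$-measurable, and
\begin{equation*}
P'(G_j)=\uq^{r_j}P'(H)\geq\uq^{r_j}/2.
\end{equation*}
This bound holds whatever the first $N_{j-1}$ states are, and these states determine all earlier events $G_i$.
For any $m$, the probability that no $G_j$ with $j\in J$ and $j\geq m$ occurs is thus at most $\prod_{j\in J,\,j\geq m}(1-\uq^{r_j}/2)$, which is zero by~\eqref{eq:diverge}.
So, with probability one, infinitely many $G_j$ occur.

\emph{The time averages.}
Consider $\omega\in G_j$, and any $k$ with $N_{j-1}\leq k<n_j$ that is not spoilt.
By~\eqref{eq:short},
\begin{equation*}
N_j\geq\sigma-k>N_j/2-\ell Lj-n_j=2N_{j-1}-\ell Lj\geq N_{j-1}.
\end{equation*}
We know that $\tau(\theta^k\omega)>N_{j-1}$.
For $N_{j-1}<t<\sigma-k$, the definition of $\sigma$ tells us that $\omega\notin C(k+t,Lj)$.
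Hence $\tau(\theta^k\omega)=\sigma-k$, and since $\omega\in C(\sigma,Lj+r_j)$, we conclude that $\theta^k\omega\in U_j$.
On $G_j$, we therefore have
\begin{equation*}
A_{n_j}\ind{U}\geq\frac{n_j-N_{j-1}-Z}{n_j}\geq1-\eta,
\end{equation*}
which proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
For each $i\in\nats$, apply Lemma~\ref{lem:construction} with $\eta_i\coloneqq2^{-i}\eta$ and the sequence $(2^{-i}a_n)_n$.
This gives events $U^i$ and $W^i_n$, and a schedule $\pi^i$.
The event $U\coloneqq\bigcup_iU^i$ is open, and $\bigcup_iW^i_n$ is an $n$-measurable subset of it, so~(i) follows from Lemma~\ref{lem:combine}(i).

We build the schedule in stages, starting with $t_0\coloneqq0$.
Suppose that its first $t_{i-1}$ matrices have been fixed, and provisionally continue with $\pi^i$.
Since $\limsup A_n\ind{U}$ is shift invariant, it is then at least $1-\eta_i$ with probability one, for every initial state.
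So the open event
\begin{equation*}
O_i\coloneqq\bigcup_{n\geq i}\{A_n\ind{U}>1-2\eta_i\}
\end{equation*}
has probability one.
An open event is an increasing union of finitary ones, and there are only finitely many initial states.
Hence there are some $t_i>t_{i-1}$ and a $t_i$-measurable subset of $O_i$ whose probability is at least $1-2^{-i}$ for every initial state.
We now fix the first $t_i$ matrices, so that later stages no longer affect this probability.
Under the final schedule, the Borel--Cantelli lemma shows that, with probability one, all but finitely many $O_i$ occur.
This proves~(ii).
The last statement follows from Lemma~\ref{lem:measures}(i) and~\ref{G:shift}.
\end{proof}

\begin{example}\label{ex:coin}
Let $\X=\{a,b\}$, and let each local model consist of all mass functions with $\abs{p(a)-1/2}\leq\epsilon/2$, where $0<\epsilon<1$.
This is the stationary {\pflike} chain studied in Ref.~\cite[Section~7]{CBL}.
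The loop at $a$ is an ambiguous cycle, with $\lowq=(1-\epsilon)/2$ and $\uq=(1+\epsilon)/2$.
With $U$ as in Theorem~\ref{thm:failure}, the gamble $f\coloneqq1-\ind{U}$ has $\lEst(f)\geq1-\eta$, and yet $\liminf A_nf=0$ with upper probability one.
So~\eqref{eq:old} fails as badly as it can, however small $\epsilon$ is.\qed
\end{example}

\section{Consequences of an absorbing top class}\label{sec:classification}
We now show that in a top class absorbing chain, ambiguous cycles are the only obstruction.
Call a state $x$ \emph{precise} if $\K_x$ is a singleton.
Call it \emph{vacuous} if $\up(x,y)=1$ for all its successors $y$, so that $\K_x$ consists of all mass functions on these successors.
A state is both precise and vacuous exactly when it has a single successor.

\begin{lemma}\label{lem:graph}
A closed class $R$ contains no ambiguous cycle if and only if its states are all precise or all vacuous.
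\end{lemma}

\begin{proof}
A cycle is ambiguous precisely when it has an edge with $\lp<\up$ and an edge, possibly the same, with $\up<1$.
This proves sufficiency.
For necessity, observe that every edge in $R$ lies on a cycle in $R$: follow it by a shortest route back.

Suppose first that some $x\in R$ is neither precise nor vacuous.
Then there are edges $(x,y)$ and $(x,z)$ with $\lp(x,y)<\up(x,y)$ and $\up(x,z)<1$.
If $\lp(x,z)<\up(x,z)$, then any cycle through $(x,z)$ is ambiguous.
Otherwise $y\neq z$ and $\up(x,y)\leq1-\lp(x,z)<1$, so any cycle through $(x,y)$ is ambiguous.

Suppose next that each state in $R$ is precise or vacuous, but that some $v\in R$ is not precise and some $w\in R$ is not vacuous.
Choose $v$, $w$ and a route from $v$ to $w$ that is as short as possible.
The state $v$ is vacuous and has several successors, so all edges out of $v$ have $\lp=0$.
The state $w$ is precise and has several successors, so all edges out of $w$ have $\up<1$.
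By minimality, the intermediate states on the route are both precise and vacuous, and so have a single successor.
Any cycle through the first edge of the route therefore passes through $w$, and is ambiguous.
\end{proof}

\begin{theorem}\label{thm:classification}
For a top class absorbing imprecise Markov chain with top class $R$, the following statements are equivalent:
\begin{enumerate}
\item for every gamble $f$, $\limsup_{n\to\infty}A_nf\leq\uEav(f)$ strictly almost surely;
\item for every open event $U$, $\limsup_{n\to\infty}A_n\ind{U}\leq\uPs(U)$ almost surely;
\item $R$ contains no ambiguous cycle;
\item the states in $R$ are all precise or all vacuous.
\end{enumerate}
If the chain is {\pflike}, they are also equivalent to:
\begin{enumerate}[start=5]
\item for every gamble $f$, the inequalities~\eqref{eq:old} hold strictly almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
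By~\eqref{eq:av}, (i) implies~(ii).
In the {\pflike} case, \eqref{eq:compare} and conjugacy show that~(i) implies~(v) and that~(v) implies~(ii).
Since $R$ is accessible from every state, Theorem~\ref{thm:failure} with $a_n\coloneqq1$ shows that~(ii) implies~(iii).
Lemma~\ref{lem:graph} shows that~(iii) implies~(iv).

It remains to derive~(i) from~(iv).
It is enough to prove~\eqref{eq:crude} for every gamble $f$, because we can then pass to the gambles $A_mf$ as before.
So let $B\coloneqq\{\limsup A_nf>\uEs(f)\}$ and fix $x\in R$.
By Corollary~\ref{cor:invariant}, we only have to show that $\uP(B\vert x)=0$.

Assume that all states in $R$ are vacuous.
By Lemmas~\ref{lem:measures}(ii) and~\ref{lem:combine}(i), the paths in $\Gamma(x)$ that contain a transition that is not an edge have upper probability zero, given $x$.
Any other path $\omega\in\Gamma(x)$ stays in $R$, and the point masses $\delta_{\theta^k\omega}$ are all compatible.
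By Lemma~\ref{lem:measures}(i), $f(\theta^k\omega)\leq\uEs(f)$ for all $k$, so $\omega\notin B$.

Assume that all states in $R$ are precise.
Then $\PP_x$ has a single element $P_x$, which is the law of an irreducible Markov chain on $R$.
The stationary version $\mu$ of this chain is compatible and ergodic, and $P_x$ is absolutely continuous with respect to $\mu$.
By Lemma~\ref{lem:measures}(i), there are Borel gambles $b_i\geq f$ with $E_\mu(b_i)\leq\uEs(f)+1/i$.
Birkhoff's theorem for these $b_i$ shows that $B$ is included in a Borel set of $\mu$-measure zero, and hence of $P_x$-measure zero.
For any $\delta>0$, outer regularity then allows us to cover $B\cap\Gamma(x)$ by countably many disjoint events $\Gamma(s_i)\subseteq\Gamma(x)$ with $\sum_iP_x(\Gamma(s_i))\leq\delta$.
Since $\uP(\Gamma(s_i)\vert x)=P_x(\Gamma(s_i))$ by Lemma~\ref{lem:measures}(ii), Lemma~\ref{lem:combine}(i) gives $\uP(B\vert x)\leq\delta$.
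\end{proof}

For all the remaining top class absorbing chains, Theorems~\ref{thm:main} and~\ref{thm:failure} locate the threshold exactly.

\begin{corollary}\label{cor:threshold}
Consider a top class absorbing imprecise Markov chain for which the states in the top class are not all precise and not all vacuous, and any positive non-increasing sequence $(a_n)$.
Then the inequality $\limsup A_nf\leq\uEav(f)$ holds strictly almost surely for all gambles $f$ with $\varepsilon_n(f)=O(a_n)$ if and only if $\sum_na_n/n<\infty$.
For a {\pflike} chain, the same is true of the inequalities~\eqref{eq:old}.
\end{corollary}

\begin{proof}
If the series converges, then every such $f$ is a Dini gamble, and Theorem~\ref{thm:main} applies.
If it diverges, then Lemma~\ref{lem:graph} and Theorem~\ref{thm:failure} provide a counterexample $f=\ind{U}$.
For the last statement, also use~\eqref{eq:compare}.
\end{proof}

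\section{Conclusions and discussion}\label{sec:conclusion}
The point-wise ergodic theorem of Ref.~\cite{CBL} extends to gambles on entire trajectories, but not to all of them.
In a weakly ergodic chain that is neither precise nor vacuous on its top class, approximation at rate $(\log n)^{-\gamma}$ guarantees the theorem for $\gamma>1$, and does not for $\gamma=1$.
What survives for arbitrary gambles is Theorem~\ref{thm:half}: the time averages may leave the interval $[\lEav(f),\uEav(f)]$, but they keep returning arbitrarily close to it.

The result is also asymmetric.
By Theorem~\ref{thm:main}, the upper frequency of visits to a closed event $F$ is strictly almost surely at most $\uPs(F)$, whereas Theorem~\ref{thm:failure} shows that no such bound holds for open events.
The failure is witnessed by an ordinary time-inhomogeneous Markov chain, so it cannot be avoided by excluding the non-Markovian processes from the model.

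Two limitations remain.
Condition~\eqref{eq:dini} is sharp as a condition on the rate of approximation, but it is not necessary for an individual gamble, and we do not characterise the individual gambles for which the theorem holds.
Also, while Theorems~\ref{thm:half} and~\ref{thm:main} apply to all chains, the classification in Theorem~\ref{thm:classification} assumes an absorbing top class.
We leave the classification of the other chains open.

\end{document}
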